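\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Singular toric degenerations and rationality}
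\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a small deformation of a projective toric variety can become
irrational only by changing the singularities in codimension 2 or 3.
\end{abstract}

\maketitle

A variety that degenerates to a toric variety need not be rational. Smooth
quartic threefolds are irrational by \cite{IM71}, and they specialize to the
toric quartic $x_0^4=x_1x_2x_3x_4$. Which toric degenerations do force
rationality? General principles do not decide this. Rationality passes from
the generic fiber to a smooth special fiber \cite{KT19}, but it does not pass
in the other direction, even in smooth families \cite{HPT18}.

The closest earlier results concern Fano varieties, where the answer comes
from rigidity. Extending \cite{BB96, dFH11}, Totaro proved that a toric Fano
variety is rigid if it is smooth in codimension 2 and $\Q$-factorial in
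codimension 3 \cite[5.1]{Tot12}. Without the Fano assumption there are many
deformations. They can be obstructed \cite{IT20}, the singularities can be
smoothed, and the nearby fibers need not have a finitely generated Cox ring.
We prove that the birational type nevertheless stays constant. The toric fiber
can have arbitrary singularities, as long as those of codimension 2 and 3 are
not deformed.

We work over an algebraically closed field $k$ of characteristic 0. Toric
varieties are normal. Let $f:X\to S$ be flat and $s\in S$ a closed point. We
call $f$ {\it locally trivial along} an open set $V\subset X_s$ if, over every
infinitesimal neighborhood of $s$, the induced deformation of $V$ is Zariski
locally a product.

\begin{thm}\label{main.thm}
Let $f:X\to S$ be a flat, proper morphism of $k$-schemes of finite type and
$s\in S$ a closed point such that $X_s$ is a projective toric variety of
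dimension $n$. Assume that $f$ is locally trivial along $X_s\setminus Z$,
where $Z\subset X_s$ is closed of codimension $\geq 4$.

Then there are an \'etale neighborhood $S'\to S$ of $s$ and a rational map
$$
X\times_SS'\dashrightarrow \PP^n\times S'
$$
over $S'$ that restricts to a birational map on every fiber. In particular,
all geometric fibers over a Zariski neighborhood of $s$ are rational.
\end{thm}

The bound 4 is optimal by Example~\ref{codim3.exmp}. Nothing is assumed along
$Z$, and the singularities there can disappear; see Example~\ref{cone.exmp}.
If $X_s$ is smooth in codimension 2, then the local assumption can be replaced
by a condition on class groups; this is Theorem~\ref{rank.thm}.

Section~\ref{sec.variants} contains further statements and the technical
result behind all of them. Section~\ref{sec.def} sets up equivariant
deformations. In Section~\ref{sec.small} we find a small modification of the
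toric fiber to which the deformation lifts, and in Section~\ref{sec.wall} we
carry the deformation through a sequence of wall crossings. The theorems are
deduced in Section~\ref{sec.proofs}. The examples are in
Section~\ref{sec.examples}.

\section{Consequences and variants}\label{sec.variants}

Under Totaro's conditions on the singularities, no assumption on the family is
needed.

\begin{cor}\label{totaro.cor}
Let $f:X\to S$ be a flat, proper morphism of $k$-schemes of finite type.
Assume that a closed fiber $X_s$ is a projective toric variety that is smooth
in codimension 2 and $\Q$-factorial in codimension 3. Then
\begin{enumerate}
\item the conclusions of Theorem~\ref{main.thm} hold and
\item if $S$ is irreducible, then every smooth closed fiber of $f$ is rational.
\end{enumerate}
\end{cor}

Proof. Outside a closed subset of codimension $\geq 4$, the variety $X_s$ has
quotient singularities and is smooth in codimension 2. Such singularities are
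rigid \cite{Sch71}, so Theorem~\ref{main.thm} applies. For (2), join $s$ to the
given point by an irreducible curve. By (1), the generic fiber becomes
rational over a smooth finite cover of this curve. Now use that rationality
specializes in smooth, proper families \cite[Thm.1]{KT19}. \qed
\medskip

Neither condition can be dropped; see
Examples~\ref{codim2.exmp}--\ref{codim3.exmp}. The next variant allows the
singularities of codimension 3 to change.

\begin{thm}\label{rank.thm}
Let $f:X\to C$ be a flat, proper morphism to a smooth, connected curve, with
geometric generic fiber $X_{\bar\eta}$. Assume that a closed fiber $X_0$ is a
projective toric variety that is smooth in codimension 2. Then
$$
\rank\Cl(X_{\bar\eta})\leq \rank\Cl(X_0).
$$
If equality holds, then all but finitely many closed fibers of $f$ are
rational.
\end{thm}

Both theorems follow from a statement over complete local rings. From now on
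$(R,\m)$ is a complete, Noetherian, local $k$-algebra with residue field $k$,
and $R_j:=R/\m^{j+1}$. If $\cX$ is a flat, proper $R$-scheme with integral
closed fiber, then $L(\cX)$ denotes its local ring at the generic point of the
closed fiber. For a local ring $(O,\mathfrak n)$ we write $O(t_1,\dots,t_n)$
for the localization of $O[t_1,\dots,t_n]$ at the prime ideal generated by
$\mathfrak n$.

Recall that a projective toric variety $X$ is the quotient $\pi:U\to X$ of an
open subset $U\subset\A^N$ by the group $G=\Spec k[\Cl(X)]$. We call $\pi$ the
{\it Cox cover}; see Paragraph~\ref{cox.say}.

\begin{prop}\label{tech.prop}
Let $\cX$ be a flat, proper $R$-scheme whose closed fiber $X$ is a projective
toric variety of dimension $n$, with Cox cover $\pi$. Let $Z\subset X$ be
closed of codimension $\geq 3$. Assume that the formal deformation of
$X\setminus Z$ given by $\cX$ is the quotient of a $G$-equivariant formal
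deformation of $\pi^{-1}(X\setminus Z)$.

Then $L(\cX)\cong R(t_1,\dots,t_n)$ as $R$-algebras.
\end{prop}

The simplest case that these results leave open is the smoothing of threefold
nodes.

\begin{ques}
Let $X_0$ be a projective toric threefold with terminal singularities. Is
every small deformation of $X_0$ rational?

The smooth Fano threefolds that degenerate to nodal toric Fano threefolds are
classified in \cite{Gal18}. Our method does not apply, since some Weil divisor
classes are lost when a node is smoothed.
\end{ques}

\begin{say}[Method of proof]
There are two steps. In each of them we extend an equivariant deformation of
an open subset of $\A^N$ to a larger open subset, by showing that a local
cohomology group of the tangent bundle vanishes.

First we lift the deformation to a small, $\Q$-factorial modification
$Y\to X$. This fails for an arbitrary $Y$, but it works if $K_Y$ is nef over
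$X$. Such modifications are constructed in \cite{Kol18}. Lifting deformations
to a modification with positive canonical class goes back to the P-resolutions
of \cite{KSB88}. Equivariant deformations of Cox covers are used in
\cite{IR24} to study $\Q$-factorial toric varieties.

Next we move the linearization that defines $Y$ in the direction of the
canonical class. The deformation survives each wall, and at the last wall we
get a fibration with rational fibers. This is the toric minimal model program,
run on stacks. It is used in the same way in \cite{Kaw06, BFK19} to build
exceptional collections. The weight estimate at a wall is an elementary case
of the one in Teleman's quantization theorem \cite{Tel00}.
\end{say}

\section{Comments on equivariant deformations}\label{sec.def}

\begin{say}[Quotients of affine space]\label{git.say}
Let $\Gamma$ be a finitely generated abelian group of rank $r$ and
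$w_1,\dots,w_N\in\Gamma$. We always assume that the images of the $w_i$ span
$\Gamma_\R$ and lie in an open half space. (So $N=0$ if $r=0$.) The grading
$\deg x_i=w_i$ defines an action of $G:=\Spec k[\Gamma]$ on $\A^N$.

For $I\subset\{1,\dots,N\}$ let $C_I\subset\Gamma_\R$ be the cone generated by
$\{w_i:i\in I\}$, and let $C_{\rm eff}$ be the cone generated by all the
$w_i$. For a rational point $\theta\in C_{\rm eff}$ set
$$
U_I:=\bigl(\textstyle\prod_{i\in I}x_i\neq 0\bigr)\subset \A^N
\quad\mbox{and}\quad
U_\theta:=\textstyle\bigcup_{\theta\in C_I}U_I .
$$
There is a good quotient $\pi_\theta:U_\theta\to X_\theta$, where $X_\theta$
is a projective variety; see \cite[Chap.14]{CLS11}. The graded pieces of
$$
(\pi_\theta)_*\cO_{U_\theta}=\textstyle\bigoplus_{a\in\Gamma}A_a
$$
are coherent sheaves, and $A_a$ is an ample line bundle if $a$ is a
sufficiently divisible multiple of $\theta$.

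A {\it wall} is a hyperplane of $\Gamma_\R$ spanned by some of the $w_i$. (If
$r=1$, the only wall is $\{0\}$.) A {\it chamber} is a connected component of
the complement of the walls. On each chamber $U_\theta$ is constant.
\end{say}

\begin{say}[Formal deformations]\label{def.say}
A {\it formal deformation} is a compatible system of flat deformations over
the rings $R_j$. We use two kinds.

The first are the locally trivial deformations of a variety $V$. In
characteristic 0 the infinitesimal automorphisms of a trivial deformation are
exponentials of vector fields, so they extend from $R_j$ to $R_{j+1}$. Thus
the usual \v Cech argument applies. Set $J:=\m^{j+1}/\m^{j+2}$. The
obstruction to extending a deformation from $R_j$ to $R_{j+1}$ lies in
$H^2(V,T_V)\otimes J$. If it is zero, the extensions form a torsor under
$H^1(V,T_V)\otimes J$.

The second are the $G$-equivariant deformations of an open set $U\subset\A^N$
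that is a union of $G$-invariant affine open sets. Since $U$ is smooth and $G$
is reductive, these are trivial on every invariant affine open set. The same
description holds, with the groups $H^2(U,T_U)^G$ and $H^1(U,T_U)^G$.

An equivariant deformation of $U$ can be restricted to a smaller open set of
the same kind. If $U\to V$ is a good quotient, it also induces a locally
trivial deformation of $V$. Both operations respect the obstructions and the
torsor structures.
\medskip

{\it Claim \ref{def.say}.1.} Assume that one of these operations is surjective
on the groups $H^1$ and injective on the groups $H^2$. Then every formal
deformation of its target is induced by an equivariant formal deformation of
$U$.
\medskip

Proof. Assume that we have a deformation of $U$ over $R_j$ that induces the
given one. Its obstruction maps to zero, hence it extends to $R_{j+1}$. By
surjectivity, we can change the extension so that it induces the given
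deformation over $R_{j+1}$. \qed
\end{say}

\begin{say}[Algebraization]\label{alg.say}
An equivariant formal deformation of $U_\theta$ gives flat formal deformations
of $X_\theta$ and of all the sheaves $A_a$. One of these is an ample line
bundle. By Grothendieck's existence theorem \cite[III.5]{EGA}, they come from
a flat, projective $R$-scheme $\cX_\theta$ and a graded
$\cO_{\cX_\theta}$-algebra $\bigoplus_a\cA_a$ whose pieces are coherent and
flat over $R$. By the same theorem, a morphism between the formal completions
of two proper $R$-schemes comes from a unique morphism of $R$-schemes.
\medskip

{\it Claim \ref{alg.say}.1.} Let $h:\cX'\to\cX$ be a morphism of flat, proper
$R$-schemes with integral closed fibers. If $h$ is birational on the closed
fibers, then $L(\cX)\cong L(\cX')$.
\medskip

Proof. The generic point of the closed fiber of $\cX$ has only one preimage,
so $h$ is finite over a neighborhood of it. Thus $L(\cX)\to L(\cX')$ is
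finite, and it is an isomorphism modulo $\m$. It is surjective by the Nakayama
lemma. Since $L(\cX')$ is flat over $R$, the kernel is zero modulo $\m$, hence
zero. \qed
\medskip

{\it Claim \ref{alg.say}.2.} Let $f:X\to S$ be a flat, proper morphism of
$k$-schemes of finite type, $X_s$ an integral closed fiber and
$R:=\widehat{\cO}_{S,s}$. If $L(X_R)\cong R(t_1,\dots,t_n)$, then the
conclusions of Theorem~\ref{main.thm} hold.
\medskip

Proof. The isomorphism of local rings extends to an open immersion
$V\hookrightarrow\A^n_R$, where $V\subset X_R$ is an open set that meets the
closed fiber. Pairs consisting of a quasi-compact open subset and such an
immersion form a functor that is locally of finite presentation. By Artin
approximation \cite[1.12]{Art69}, there is such a pair over an \'etale
neighborhood $S'$ of $s$, and it still meets $X_s$. Since $f$ is flat and
proper, after shrinking $S'$ the open set meets every fiber and every fiber is
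geometrically integral. \qed
\end{say}

\section{Small modifications of toric varieties}\label{sec.small}

\begin{say}[Cox covers]\label{cox.say}
Let $X$ be a projective toric variety with character lattice $M$. Let
$\rho_1,\dots,\rho_N$ be the primitive generators of the rays of its fan and
$D_1,\dots,D_N$ the corresponding divisors. We use Paragraph~\ref{git.say}
with $\Gamma=\Cl(X)$ and $w_i=[D_i]$. If $\theta$ is ample, then $X=X_\theta$
and $\pi_\theta$ is the Cox cover $\pi:U\to X$. Over the affine chart
$X_\sigma$ of a cone $\sigma$, it is the set where $x_i\neq0$ for all
$\rho_i\notin\sigma$. Over the smooth locus it is a $G$-torsor. See
\cite[Chaps.5 and 14]{CLS11}.

A vector field $\sum f_i\,\partial/\partial x_i$ is $G$-invariant iff
$\deg f_i=w_i$ for every $i$. Therefore
$$
(\pi_*T_U)^G=\textstyle\bigoplus_i\cO_X(D_i).
\eqno{(\ref{cox.say}.1)}
$$
\end{say}

\begin{say}[Choice of the modification]\label{choice.say}
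By \cite[Cor.21]{Kol18}, every log canonical pair $(X,\Delta)$ has a
projective, small modification $g:Y\to X$ such that $K_Y$ is $g$-nef and the
birational transforms of the irreducible components of $\Delta$ are
$\Q$-Cartier. We apply this to $(X,\sum D_i)$ and keep the notation $D_i$ on
$Y$.

A projective, small modification has the form $\Proj_X\bigoplus_m\cO_X(mD)$
for some Weil divisor $D$, and we can choose $D$ to be torus invariant. Thus
$Y$ is a projective toric variety. Its fan is a simplicial subdivision of the
fan of $X$ with the same rays. Such a subdivision does not change simplicial
cones. Hence $g$ is an isomorphism over the simplicial locus of $X$, and the
Cox covers of $X$ and $Y$ agree over it. The complement of this locus has
codimension $\geq3$.

Let $\psi$ be the function that is linear on the cones of $Y$ and satisfies
$\psi(\rho_i)=1$ for every $i$. The $g$-nefness of $K_Y=-\sum D_i$ says that
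$\psi$ is concave on each cone of $X$.
\end{say}

The divisors $K_Y-D_\ell$ are usually not $g$-nef, but they still satisfy a
vanishing theorem.

\begin{prop}\label{vanish.prop}
With the above notation, $R^jg_*\cO_Y(K_Y-D_\ell)=0$ for every $j>0$ and every
$\ell$.
\end{prop}

Proof. We work over the chart $X_\sigma$. Let $\Pi$ be a polytope that is a
cross section of $\sigma$. The fan of $Y$ gives a triangulation of $\Pi$, with
one vertex $p_i$ for each $\rho_i\in\sigma$. Fix $u\in M$ and set
$h:=(u-\psi)|_\Pi$. This function is convex and it is affine on each simplex.
The sign of $h(p_i)$ is the sign of the integer $\langle u,\rho_i\rangle-1$.

By \cite[9.1.3]{CLS11}, the degree $u$ part of the $j$th cohomology of
$\cO(\sum a_iD_i)$ on $g^{-1}(X_\sigma)$ is the reduced cohomology
$\widetilde H^{j-1}(\Sigma,k)$, where $\Sigma$ is the full subcomplex on the
vertices with $\langle u,\rho_i\rangle<-a_i$. In our case these are the $p_i$
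with $h(p_i)<0$, together with $p_\ell$ if $\rho_\ell\in\sigma$ and
$h(p_\ell)=0$. We need to show that $\Sigma$ is empty or acyclic.

Let $\Sigma'$ be the full subcomplex on the vertices with $h<0$. For every
subcomplex $\Lambda$ of the triangulation,
$$
\Lambda\cap(h<0)\quad\mbox{deformation retracts onto}\quad\Lambda\cap\Sigma'.
\eqno{(\ref{vanish.prop}.1)}
$$
Indeed, a point with $h<0$ that is not in $\Sigma'$ can be written uniquely as
$(1-c)p+cq$ with $0<c<1$, where $p$ is in the face of its simplex spanned by
the vertices with $h<0$, and $q$ is in the opposite face. As $c$ decreases to
0, so does the distance to $p$, and $h$ stays negative.

The set $(h<0)$ is convex, so $\Sigma'$ is empty or contractible. We are done
if $\Sigma=\Sigma'$. Otherwise $h(p_\ell)=0$. If $\Sigma'$ is empty, then
$\Sigma$ is a point. So assume that $\Sigma'$ is contractible, and let
$\Lambda$ be the link of $p_\ell$. Then $\Sigma$ is the union of $\Sigma'$ and
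of the cone over $\Lambda\cap\Sigma'$ with vertex $p_\ell$, and these meet in
$\Lambda\cap\Sigma'$.

Let $B\subset\Pi$ be the intersection of $\Pi$ with a small ball around
$p_\ell$. The set $B\cap(h<0)$ is convex. It is not empty, since $h$ is
convex, vanishes at $p_\ell$ and is negative somewhere. In the star of
$p_\ell$, the sign of $h$ is constant on each open ray from $p_\ell$. Hence
radial projection is a homotopy equivalence between $B\cap(h<0)$ and
$\Lambda\cap(h<0)$. By (\ref{vanish.prop}.1), $\Lambda\cap\Sigma'$ is
contractible. So $\Sigma$ is acyclic by the Mayer--Vietoris sequence. \qed

\begin{cor}\label{depth.cor}
Let $Z\subset X$ be closed. Then
$H^i_{g^{-1}(Z)}\bigl(Y,\cO_Y(D_\ell)\bigr)=0$ for $i<\codim_XZ$ and every
$\ell$.
\end{cor}

Note that the bound is the codimension of $Z$ in $X$. The codimension of
$g^{-1}(Z)$ in $Y$ can be 2.
\medskip

Proof. Since $Y$ is simplicial, $\cO_Y(D_\ell)$ is Cohen--Macaulay, and so
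$R{\mathcal H}om\bigl(\cO_Y(D_\ell),\omega_Y\bigr)=\cO_Y(K_Y-D_\ell)$. Set
$F:=Rg_*\cO_Y(D_\ell)$. Toric varieties are Cohen--Macaulay, hence
Grothendieck duality gives
$$
R{\mathcal H}om(F,\omega_X)\cong Rg_*\cO_Y(K_Y-D_\ell).
$$
Let $z\in X$ be a point of codimension $c$. By local duality, $H^i_z(F_z)$ is
the Matlis dual of the stalk of $R^{c-i}g_*\cO_Y(K_Y-D_\ell)$ at $z$. By
Proposition~\ref{vanish.prop} it is zero for $i<c$. We conclude by the
spectral sequence of the filtration by codimension,
$$
E_1^{p,q}=\textstyle\bigoplus_{z\in Z,\ \codim z=p}H_z^{p+q}(F_z)
\ \Rightarrow\ H^{p+q}_Z(X,F)=H^{p+q}_{g^{-1}(Z)}\bigl(Y,\cO_Y(D_\ell)\bigr).
\qed
$$

\begin{cor}\label{lift.cor}
Let $\cX$ be as in Proposition~\ref{tech.prop}, and let $\theta$ be an ample
class on $Y$. Then there is an equivariant formal deformation of $U_\theta$
whose algebraization $\cY:=\cX_\theta$ has an $R$-morphism $\cY\to\cX$
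extending $g$. In particular, $L(\cX)\cong L(\cY)$.
\end{cor}

Proof. We may enlarge $Z$ so that it contains the non-simplicial locus. Then
$V:=X\setminus Z$ is also an open subset of $Y$, and $U':=\pi^{-1}(V)$ is its
preimage in the Cox cover $U_\theta$ of $Y$. By (\ref{cox.say}.1) and
Corollary~\ref{depth.cor}, the restriction map
$$
H^i(U_\theta,T)^G\to H^i(U',T)^G
$$
is surjective for $i=1$ and injective for $i=2$. So the given deformation of
$U'$ extends to $U_\theta$ by (\ref{def.say}.1).

Let $X_j$ and $Y_j$ be the deformations of $X$ and $Y$ over $R_j$. They agree
over $V$. Since $g$ is small, $Y\setminus V$ has codimension $\geq2$. Since $Y$
is normal and $Y_j$ is flat over $R_j$, functions on $Y_j$ extend uniquely
across $Y\setminus V$. For every affine open $W\subset X$ we thus get a ring
map $\cO_{X_j}(W)\to\cO_{Y_j}(g^{-1}W)$. These define compatible morphisms
$Y_j\to X_j$, and hence a morphism $\cY\to\cX$. The last claim follows from
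(\ref{alg.say}.1). \qed

\section{Proof of Proposition \ref{tech.prop}}\label{sec.wall}

We return to the general setting of Paragraph~\ref{git.say} and set
$\kappa:=\sum w_i$. For a toric variety this is the anticanonical class.

Let $\theta_0\in C_{\rm eff}$ be a rational point that lies on exactly one
wall. Assume that the wall does not contain $\kappa$, and write it as
$(\lambda=0)$, where $\lambda:\Gamma\to\Z$ satisfies $\lambda(\kappa)>0$.
Divide the indices into $I^+,I^0,I^-$ according to the sign of $\lambda(w_i)$.
Let $\theta_+$ and $\theta_-$ be rational points very near $\theta_0$ with
$\lambda(\theta_+)>0>\lambda(\theta_-)$. We abbreviate the corresponding open
sets as $U_0,U_+,U_-$, and similarly for the quotients. (The set $U_-$ is
empty if $\theta_-\notin C_{\rm eff}$.) The cones $C_I$ are closed, so
$U_\pm\subset U_0$.

\begin{lem}\label{wall.lem}
With the above notation,
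\begin{enumerate}
\item $U_0\setminus U_+=U_0\cap(x_i=0: i\in I^+)$ and
\item every equivariant formal deformation of $U_+$ extends to $U_0$.
\end{enumerate}
\end{lem}

Proof. If $\theta_+\in C_I$, then $I$ meets $I^+$. Conversely, assume that
$\theta_0\in C_I$ and that $I$ contains some $i\in I^+$. Choose $J\subset I$
such that $\{w_j:j\in J\}$ is linearly independent and $\theta_0$ is in the
relative interior of $C_J$. If $|J|=r$, then $\theta_+\in C_J$. Otherwise the
span of $C_J$ lies on at least $r-|J|$ walls, so it equals $(\lambda=0)$. Then
$\theta_+\in C_{J\cup\{i\}}$. This proves (1).

Set $W:=U_0\setminus U_+$. If $\theta_0\in C_I$ and $I\cap I^+=\emptyset$,
then $\theta_0\in C_{I\cap I^0}$. So $W$ is covered by the affine open sets
$U_J\subset U_0$, where $J\subset I^0$ and $\theta_0\in C_J$. This collection
is closed under intersections.

The local cohomology $H^q_W(U_J,\cO)$ is zero unless $q=|I^+|$. For $q=|I^+|$
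it has a basis of Laurent monomials in which $x_i$ has exponent $\leq-1$ for
$i\in I^+$ and exponent $\geq0$ for $i\in I^-$. If $a$ is the degree of such a
monomial, then, for every $\ell$,
$$
\lambda(a)\leq-\textstyle\sum_{i\in I^+}\lambda(w_i)
<\sum_{i\in I^-}\lambda(w_i)\leq\lambda(w_\ell).
$$
The strict inequality is our assumption $\lambda(\kappa)>0$. Thus no monomial
has degree $w_\ell$, which means that $H^q_W(U_J,T)^G=0$ for every $q$. By the
Mayer--Vietoris sequence and excision, $H^q_W(U_0,T)^G=0$ for every $q$. Now
(2) follows from (\ref{def.say}.1). \qed

\begin{lem}\label{cross.lem}
Fix an equivariant formal deformation of $U_0$. Let $\cX_0,\cX_+,\cX_-$ be the
algebraizations attached to it and to its restrictions.
\begin{enumerate}
\item If $I^-\neq\emptyset$, then $\theta_-\in C_{\rm eff}$ and
$L(\cX_+)\cong L(\cX_-)$.
\item If $I^-=\emptyset$, then $L(\cX_+)\cong L(\cX_0)(t_1,\dots,t_d)$, where
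$d=|I^+|-1$.
\end{enumerate}
\end{lem}

Proof. Each facet of $C_{\rm eff}$ spans a wall. So in the first case
$\theta_0$ is an interior point of $C_{\rm eff}$, and some multiple of it is
the degree of a monomial that involves every variable. Therefore the torus
$(\prod x_i\neq0)$ is the preimage of an open subset of $X_0$. It is contained
in both $U_+$ and $U_-$, hence the morphisms $X_\pm\to X_0$ are birational.
They extend to $\cX_\pm\to\cX_0$, and (1) follows from (\ref{alg.say}.1).

Assume next that $I^-=\emptyset$. Let $\bigoplus\cA_a$ be the graded algebra
on $\cX_0$ from Paragraph~\ref{alg.say}. Let $b\in\Gamma$ be a sufficiently
divisible multiple of $\theta_+$. Then $\bigoplus_{m\geq0}\cA_{mb}$ is
generated in degree 1, since this holds modulo $\m$. By (\ref{wall.lem}.1),
$U_+$ is the subset of $U_0$ where some local section of some $A_{mb}$ with
$m>0$ does not vanish. Thus
$$
\cX_+\cong\Proj_{\cX_0}\textstyle\bigoplus_{m\geq0}\cA_{mb},
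\eqno{(\ref{cross.lem}.3)}
$$
because both sides are projective over $R$ and they have the same formal
completion.

Set $O:=L(\cX_0)$ and let $B=\bigoplus B_a$ be the stalk of $\bigoplus\cA_a$
at the generic point of $X_0$. Each $B_a$ is finite over $O$ and flat over
$R$, and $O/\m O=k(X_0)$ is a field. As in the proof of (\ref{alg.say}.1), any
lift of a basis of $B_a/\m B_a$ is a basis of the $O$-module $B_a$.

Since $\theta_0$ lies on only one wall, it is in the relative interior of
$C_{I^0}$. So $U_{I^0}$ is the preimage of an open subset of $X_0$, and
$B/\m B$ is obtained from
$$
k[x_i^{\pm1}:i\in I^0][x_i:i\in I^+]
$$
by inverting the nonzero elements of degree 0. Lift each $x_i$ to
$y_i\in B_{w_i}$. Then $y_i$ is a unit for $i\in I^0$. Let
$\Gamma'\subset\Gamma$ be generated by $\{w_i:i\in I^0\}$ and set
$B':=\bigoplus_{a\in\Gamma'}B_a$. Lifting the monomial bases, we see that each
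graded piece of $B'$ is a free $O$-module generated by a unit of $B'$, and
that $B$ is the polynomial ring $B'[y_i:i\in I^+]$.

The group $\Gamma'$ has finite index in $\ker\lambda$. Hence
$$
E:=\bigl\{e\in\Z^{I^+}:\textstyle\sum e_iw_i\in\Gamma'\bigr\}
$$
is free of rank $d$. Choose a basis of $E$. Multiply the corresponding Laurent
monomials in the $y_i$ by homogeneous units of $B'$ to get elements
$t_1,\dots,t_d$ of degree 0. Let $y$ be a monomial that involves every $y_i$
and whose degree is a multiple of $b$. The degree 0 part of $B[y^{-1}]$ is
then the Laurent polynomial ring $O[t_1^{\pm1},\dots,t_d^{\pm1}]$. By
(\ref{cross.lem}.3), its spectrum is an open subset of
$\cX_+\times_{\cX_0}\Spec O$ that contains the generic point of $X_+$. This
proves (2). \qed

\begin{prop}\label{git.prop}
Let $\theta\in C_{\rm eff}$ be a rational point that is not on any wall. Then
$L(\cX_\theta)\cong R(t_1,\dots,t_{N-r})$ for every equivariant formal
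deformation of $U_\theta$.
\end{prop}

Proof. We use induction on $r$. If $r=0$, then $\cX_\theta=\Spec R$.

Assume that $r>0$. The intersection of two distinct walls spans, together with
$\kappa$, a proper subspace of $\Gamma_\R$. Moving $\theta$ in its chamber, we
may assume that it lies on none of these subspaces. Then each point of the ray
$$
\theta-c\kappa,\qquad c\geq0,
$$
lies on at most one wall. A wall met by the ray does not contain $\kappa$,
since it does not contain $\theta$. In the above notation, the ray crosses it
from $\theta_+$ to $\theta_-$. Since $C_{\rm eff}$ is strictly convex, the ray
eventually leaves it.

Follow the ray. At each wall, extend the deformation from $U_+$ to $U_0$ by
Lemma~\ref{wall.lem}. If $I^-\neq\emptyset$, restrict it to $U_-$ and
continue. By (\ref{cross.lem}.1) this does not change the local ring $L$.
After finitely many steps we reach a wall where $I^-=\emptyset$. There
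(\ref{cross.lem}.2) gives
$$
L(\cX_\theta)\cong L(\cX_0)(t_1,\dots,t_d),\qquad d=|I^+|-1 .
$$

At this last wall $U_0=\A^{I^+}\times U'$, where $U'\subset\A^{I^0}$ is the
open set attached to the group $\ker\lambda$, the weights $\{w_i:i\in I^0\}$
and the point $\theta_0$. A wall in $(\ker\lambda)_\R$ lies on two walls of
$\Gamma_\R$, so $\theta_0$ is not on any of them. The functions whose degree
is in $\ker\lambda$ define an equivariant formal deformation of $U'$, and its
algebraization is $\cX_0$. By induction, $L(\cX_0)$ has the required form with
$|I^0|-(r-1)$ variables. Altogether we have $N-r$ variables. \qed

\begin{say}[Proof of Proposition \ref{tech.prop}]
Choose $g:Y\to X$ as in Paragraph~\ref{choice.say}. Since $Y$ is projective
and $\Q$-factorial, its ample cone is open in $\Cl(Y)_\R$. So there is an
ample class $\theta$ that is not on any wall. By Corollary~\ref{lift.cor} and
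Proposition~\ref{git.prop},
$$
L(\cX)\cong L(\cX_\theta)\cong R(t_1,\dots,t_n). \qed
$$
\end{say}

\section{Proof of Theorems \ref{main.thm} and \ref{rank.thm}}\label{sec.proofs}

It remains to lift the given deformations to the Cox cover. We need the Euler
sequence for toric varieties that are not necessarily simplicial.

\begin{lem}\label{euler.lem}
Let $X$ be a projective toric variety. Then the map $(\pi_*T_U)^G\to T_X$ sits
in an exact sequence
$$
0\to\Hom(\Cl(X),k)\otimes\cO_X\to\textstyle\bigoplus_i\cO_X(D_i)\to T_X\to0 .
$$
\end{lem}

Proof. Over the smooth locus $\pi$ is a $G$-torsor, and this is its Atiyah
sequence. All three sheaves are reflexive, so the sequence is left exact
everywhere.

On a chart $X_\sigma$, the module of vector fields is spanned by homogeneous
fields $\chi^u\partial_v$, where $u\in M$ and $0\neq v\in\Hom(M,k)$. Such a
field is regular along $D_i$ iff either $\langle u,\rho_i\rangle\geq0$, or
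$\langle u,\rho_i\rangle=-1$ and $v\in k\rho_i$. The second case occurs for at
most one $\rho_i\in\sigma$. On the Cox cover
$\chi^u=\prod x_j^{\langle u,\rho_j\rangle}$, and $x_i\,\partial/\partial x_i$
is a lift of $\partial_{\rho_i}$. If the second case occurs for $\rho_i$, then
a constant multiple of $\chi^ux_i\,\partial/\partial x_i$ is a regular lift of
our field. Otherwise write $v=\sum c_i\rho_i$ and take
$\chi^u\sum c_ix_i\,\partial/\partial x_i$. \qed

\begin{say}[Proof of Theorem \ref{main.thm}]
Set $R:=\widehat{\cO}_{S,s}$ and $V:=X_s\setminus Z$. Since $X_s$ is toric, it
is Cohen--Macaulay and $H^2(X_s,\cO)=0$. Since $Z$ has codimension $\geq4$,
this gives $H^2(V,\cO_V)=0$. By Lemma~\ref{euler.lem}, the map
$$
H^i\bigl(\pi^{-1}(V),T\bigr)^G\to H^i(V,T_V)
$$
is surjective for $i=1$ and injective for $i=2$. The formal deformation of $V$
is locally trivial, so by (\ref{def.say}.1) it is the quotient of an
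equivariant formal deformation of $\pi^{-1}(V)$. We conclude by
Proposition~\ref{tech.prop} and (\ref{alg.say}.2). \qed
\end{say}

\begin{say}[Proof of Theorem \ref{rank.thm}]\label{rank.pf}
Let $Z\subset X_0$ be the singular locus and $V:=X_0\setminus Z$. Now $Z$ has
codimension $\geq3$, hence $H^1(V,\cO_V)=0$. Set $O:=\cO_{C,0}$, with local
parameter $t$. The scheme $X_O$ is normal, and it is regular along $V$. So
restriction defines a homomorphism
$$
\Cl(X_O)\to\Pic(V)=\Cl(X_0).
\eqno{(\ref{rank.pf}.1)}
$$

We check that it is injective, by the usual Grothendieck--Lefschetz argument.
Let $F$ be a reflexive sheaf of rank 1 on $X_O$ such that $F|_V\cong\cO_V$.
Set $W:=X_O\setminus Z$. If $x\in W$ and $\bar x\cap Z\neq\emptyset$, then
$$
\operatorname{depth}F_x+\codim(\bar x\cap Z,\bar x)\geq3,
$$
since $F$ is $S_2$ and $Z$ has codimension $\geq4$ in $X_O$. By Grothendieck's
finiteness theorem \cite[VIII.2.3]{SGA2}, this implies that
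${\mathcal H}^i_Z(F)$ is coherent for $i\leq2$. Hence $H^1(W,F)$ is a finite
$O$-module. In the exact sequence
$$
H^0(W,F)\to H^0(V,\cO_V)\to H^1(W,F)\stackrel{t}{\to}H^1(W,F)\to H^1(V,\cO_V)
$$
the last term is zero, so $H^1(W,F)=0$ by the Nakayama lemma. Therefore the
constant function 1 lifts to a section of $F$. Its divisor meets $X_0$ only in
$Z$. A nonzero effective divisor on $X_O$ meets $X_0$ in codimension $\leq1$,
so $F\cong\cO$.

Now take finitely many independent elements of $\Cl(X_{\bar\eta})$. After
replacing $C$ by a finite cover, they come from independent elements of
$\Cl(X_O)$. The injectivity of (\ref{rank.pf}.1) gives the inequality of the
ranks. If equality holds, we may assume that the image $\Gamma'$ of
(\ref{rank.pf}.1) has finite index in $\Gamma:=\Cl(X_0)$.

Set $R:=\widehat O$ and let $V_j$ be the deformation of $V$ over $R_j$. Since
$H^1(V,\cO_V)=0$, a line bundle on $V_j$ is determined by its restriction to
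$V$. Assume that the $G$-torsor $\pi^{-1}(V)\to V$ has been extended to $V_j$.
The Lie algebra of $G$ is $\Hom(\Gamma,k)$, so the obstruction to extending
the torsor to $V_{j+1}$ is a homomorphism
$$
\Gamma\to H^2(V,\cO_V).
$$
Its value at $a\in\Gamma$ is the obstruction to extending the line bundle on
$V_j$ associated to the character $a$. This is zero for $a\in\Gamma'$. The
target is torsion free, so the homomorphism is zero.

Thus the torsor extends to every $V_j$, and Proposition~\ref{tech.prop}
applies. By (\ref{alg.say}.2), the fibers over a Zariski neighborhood of $0$
are rational. \qed
\end{say}

\section{Examples}\label{sec.examples}

The first two examples, over $k={\mathbb C}$, show that singularities of
codimension 2 and of codimension 3 can each create irrationality.

\begin{exmp}\label{codim2.exmp}
The quartic $X_0:=(x_0^4=x_1x_2x_3x_4)\subset\PP^4$ is a normal toric
threefold. Its invariant divisors are the 4 planes $(x_0=x_i=0)$. So $X_0$ is
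$\Q$-factorial and its class group has rank 1. Smooth quartics also have class
groups of rank 1, and they are irrational \cite{IM71}. Thus smoothness in
codimension 2 is needed both in Corollary~\ref{totaro.cor} and in
Theorem~\ref{rank.thm}.
\end{exmp}

\begin{exmp}\label{codim3.exmp}
The hypersurface
$$
X_0:=(x_1\cdots x_d=y_1\cdots y_d)\subset\PP^{2d-1}
$$
is toric. It is singular exactly where at least two of the $x_i$ and at least
two of the $y_i$ vanish. This set has codimension 3 in $X_0$, so every
deformation is locally trivial outside a subset of codimension 3.

By \cite{Sch19}, a very general hypersurface of dimension $n\geq3$ and degree
$\geq\log_2n+2$ is not stably rational. This covers our case when $d\geq5$. So
4 can not be replaced by 3 in Theorem~\ref{main.thm}, and $\Q$-factoriality in
codimension 3 is needed in Corollary~\ref{totaro.cor}. Using a pencil, we also
see that the equality of the ranks is needed in Theorem~\ref{rank.thm}.
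\end{exmp}

In the next example the singularity is smoothed, and the choice of the small
modification matters.

\begin{exmp}\label{cone.exmp}
For $n\geq3$ the Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$
degenerates to the cone $X$ over a general hyperplane section. This section is
a rational normal scroll, so $X$ is toric. It has one singular point, which is
not $\Q$-factorial, and $\Cl(X)$ has rank 2. Thus Theorem~\ref{rank.thm}
covers this smoothing for $n\geq3$, and Theorem~\ref{main.thm} covers it for
$n\geq4$.

Take $n=3$. Then $X=X_\theta$ for $\theta=(0,1)$ and the weights
$$
(1,0),\ (1,0),\ (0,1),\ (-1,1),\ (-2,1)\in\Z^2 .
$$
The two chambers next to $\theta$ give two small, $\Q$-factorial
modifications. One is $Y=\PP\bigl(\cO\oplus\cO(1)\oplus\cO(2)\bigr)$ over
$\PP^1$. The canonical class has degree 1 on its exceptional curve, so the
smoothing lifts to $Y$ by Corollary~\ref{lift.cor}. The other chamber contains
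$\kappa=(-1,3)$. It gives a toric Fano threefold $Y'$ whose only singularity
is a point of type $\frac12(1,1,1)$. By \cite[5.1]{Tot12}, $Y'$ is rigid, so
the smoothing does not lift to $Y'$.

For the same reason, the deformation of $Y$ does not cross the wall toward
$Y'$. So the sign of $\lambda(\kappa)$ is essential in Lemma~\ref{wall.lem}.
\end{exmp}

Finally, the nearby fibers can be far from toric.

\begin{exmp}
The 9-fold iterated blow-ups of $\PP^2$ form a smooth family over an
irreducible base. Blowing up torus fixed points at every step gives a toric
fiber. A very general fiber has infinitely many $(-1)$-curves, hence its Cox
ring is not finitely generated. Take the product of this family with the one
in Example~\ref{cone.exmp} for $n\geq4$. We get a family as in
Corollary~\ref{totaro.cor} whose toric fiber is not $\Q$-factorial, and whose
very general fiber is smooth but is not a Mori dream space.
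\end{exmp}

\end{document}
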